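# Charge order from weak to strong coupling in the attractive SU(N) Fermi-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shielded polar molecules offer a route to the attractive SU($N$) Fermi-Hubbard model, and simulations for $N=3$ indicate a finite-temperature charge density wave (CDW) on the square lattice. We prove that the half-filled model has CDW long-range order, in the ground state and at positive temperature, for every $N\ge3$ and every attraction $U\ge C_0t/(N\ln^2N)$, where $C_0$ is an absolute constant. The critical value of the natural coupling $NU$ therefore vanishes as $N$ grows. We also locate the phase boundary in this limit: at any fixed $NU>0$, the critical temperature and the order parameter converge to their Hartree values. The proofs cover odd and even $N$ and use no spatial reflection positivity.

*Introduction —* Shielded polar molecules have nearly SU($N$)-symmetric interactions that can be made attractive [1]. This has renewed interest in the attractive SU($N$) Fermi-Hubbard model (FHM). For $N\ge3$, the half-filled square lattice is expected to form a checkerboard CDW. One-loop and mean-field calculations predict it at any attraction [2], and dynamical mean-field theory also finds it [3,4]. Stepp *et al.* [5] gave quantum Monte Carlo evidence for $N=3$ on lattices of up to $10\times10$ sites, with $T_c\approx0.38t$ at $U=3.5t$. They left open how far the phase extends toward $U=0$.

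Rigorous results are more limited. Yoshida and Katsura [6] proved ground-state CDW order for $N\ge3$ when the two sublattices differ macroscopically in size, which excludes the square lattice. A recent preprint [7] obtains ground-state order on the square lattice for $N=2$ at large $U$. Quantum Pirogov-Sinai theory [8] expands around the atomic limit, so it is also confined to strong coupling.

At weak coupling, order is known for fermions coupled to a classical field [9] and for Gross-Neveu models with many flavors [10,11]. The latter have Dirac points rather than a Fermi surface, and the lattice proof [11] needs even $N$ and reflection positivity. We know of no earlier proof of order in the square-lattice SU($N$) FHM with $NU\ll t$.

In this Letter, we prove CDW order in a range of couplings that runs from this regime to $U=\infty$ and includes the strongly bound trions of $N=3$. We also determine the transition temperature as $N\to\infty$.

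*Model and Methods —* On an $L\times L$ torus with $L$ even, we study
$$H=-t\sum_{\langle x,y\rangle,\sigma}\big(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.}\big)+\sum_xV_x,\qquad V_x=\frac U2\,n_x(N-n_x),\tag{1}$$
where $n_x=\sum_{\sigma=1}^Nn_{x\sigma}$. For $N=3$ this is the Hamiltonian of Ref. [5] at $\mu=0$, up to a constant. Brackets denote the Gibbs state on Fock space, and $T=0$ means the limit $T\to0$ at fixed $L$.

We set $g=NU$ and $\epsilon_x=(-1)^{x_1+x_2}$. The staggered density, structure factor and order parameter are
$$s_x=\epsilon_x\Big(\frac{n_x}N-\frac12\Big),\qquad S_{\rm cdw}=\frac{N^2}{L^2}\sum_{x,y}\langle s_xs_y\rangle,\qquad m^2=\liminf_{L\to\infty}\frac{S_{\rm cdw}}{N^2L^2}.$$
A perfect checkerboard has $m^2=1/4$. We define $T_c$ as the supremum of the temperatures with $m^2>0$.

The Hartree gap $\Delta(T)$ solves
$$g\,I(\Delta,T)=1,\qquad I(\Delta,T)=\int\frac{d^2k}{(2\pi)^2}\,\frac{\tanh(E_k/2T)}{2E_k},\tag{2}$$
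with $E_k^2=e_k^2+\Delta^2$ and $e_k=-2t(\cos k_1+\cos k_2)$. The function $I$ decreases in both arguments. A positive solution exists below the temperature $T_H$ defined by $gI(0,T_H)=1$, and $0<T_H\le g/4$.

Our method is a quantum Peierls argument [12]. We replace the interaction by a static field only near a given domain wall, and keep the full interaction elsewhere. The error of this replacement is then proportional to the length of the wall rather than to the volume. A smooth exchange with a free copy of the system bounds the influence of the interacting exterior, and a positivity property [13] handles the other walls.

*Results —* Our first result gives the phase boundary at large $N$.

**Theorem 1.** *Fix $g>0$ and temperatures $0<T_-<T_H<T_+$. For all sufficiently large $N$, odd or even:*

*(a) $m^2>0$ for all $0\le T\le T_-$. Moreover, $m^2\to(\Delta(T)/g)^2$ uniformly on this interval as $N\to\infty$.*

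*(b) For every $T\ge T_+$, $S_{\rm cdw}$ stays bounded as $L\to\infty$, so $m^2=0$.*

*In particular, $T_c\to T_H$ as $N\to\infty$.*

The thermodynamic limit is taken first, so this is a phase transition at finite $N$. Our second result covers all $N\ge3$.

**Theorem 2.** *There are absolute constants $C_0,c_0>0$ and $g_1>1$ such that $m^2>0$ whenever*
$$N\ge3,\qquad U\ge\frac{C_0\,t}{N\ln^2N},\qquad 0\le T\le\begin{cases}T_H/2,& g\le g_1t,\\[3pt] c_0\min\Big\{\dfrac{t^2}{U},\dfrac{g}{\ln(g/t)}\Big\},& g>g_1t.\end{cases}$$
*For $g>g_1t$ we have $m^2\ge1/5$.*

For $N=3$, this proves the trion CDW at large $U$ up to temperatures of order $t^2/U$, the scale of the trion repulsion [3]. For general $N$, it bounds the ground-state critical coupling by $NU_c\le C_0t/\ln^2N$. Choosing $g=t\sqrt{N\ln N}$ at large $N$ also gives
$$\sup_UT_c\ge \text{const}\times t\sqrt{N/\ln N},$$
so the CDW can survive at temperatures far above the bandwidth.

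Theorem 1 is proved in Supplemental Material Secs. I–IV, and Theorem 2 in Secs. V and VI.

*Discussion and Conclusion —* We have shown that the finite-temperature CDW seen in Ref. [5] exists in the thermodynamic limit for every $N\ge3$, and that it extends to arbitrarily weak $NU$ as $N$ grows. The factor $\ln^2N$ comes from nesting together with the van Hove singularity. These give a gap of at least $te^{-C\sqrt{t/g}}$, and our proof only needs $N$ to exceed a power of $t/\Delta$.

We do not prove $U_c=0$ at fixed $N$, as predicted in Ref. [2]. Our constants are very large, so we do not reach the simulated point $N=3$, $U=3.5t$, or experimental values of $N$ at weak coupling. The positivity we use requires $\mu=0$, so the doped trion liquid and color superfluid need other methods.

---

# Supplemental Material

## I. POSITIVITY AND TRACE INEQUALITIES

We set $t=1$ and take $T>0$. All bounds in the ordered phase are uniform as $T\to0$. Write $s_{x\sigma}=\epsilon_x(n_{x\sigma}-\frac12)$, so that $s_x=N^{-1}\sum_\sigma s_{x\sigma}$ and $V_x=\frac{Ng}2(\frac14-s_x^2)$.

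The free energy
$$F(X)=-T\ln\operatorname{Tr}e^{-X/T}=\min_\rho\,[\rho(X)-TS(\rho)]$$
is monotone in $X$ and satisfies $F(X+Y)\le F(X)+\langle Y\rangle_X$. If $\chi_1,\dots,\chi_n$ are Hermitian and $\sum_a\chi_a^2=1$, then
$$F\Big(\sum_a\chi_aX_a\chi_a\Big)\ge\min_aF(X_a)-T\ln n.\tag{S1}$$
Indeed, Jensen's inequality in an eigenbasis of the sum bounds its partition function by $\sum_a\operatorname{Tr}\chi_ae^{-X_a/T}\chi_a$.

The first lemma rests on an observation of Huffman and Chandrasekharan [13].

**Lemma 1.** *Let $X$ consist of nearest-neighbor hopping with arbitrary real amplitudes, plus $\sum_xa_xV_x$ with $a_x\ge0$. Then all imaginary-time-ordered correlations of the $s_{x\sigma}$ are nonnegative. For real $b_x$,*
$$F\Big(X-\sum_xb_xs_x\Big)\ge F\Big(X-\sum_x|b_x|s_x\Big).$$

*Proof.* First take one free flavor and space-time points $1,2,\dots$ in decreasing time order. The symmetry $c_x\to\epsilon_xc_x^\dagger$ gives $\langle n_{x\sigma}\rangle=\frac12$ and $\langle c_ic_j^\dagger\rangle=\epsilon_i\epsilon_j\langle c_i^\dagger c_j\rangle$. Wick's theorem then yields
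$$\Big\langle\prod_is_{i\sigma}\Big\rangle=\det\mathsf A,\qquad \mathsf A_{ii}=0,\quad \mathsf A_{ij}=-\mathsf A_{ji}=\epsilon_i\langle c^\dagger_ic_j\rangle\quad(i<j).\tag{S2}$$
Since $\mathsf A$ is real and antisymmetric, its determinant is zero or the square of a real Pfaffian.

Up to a constant, $-V_x$ is a polynomial in the $s_{x\sigma}$ with positive coefficients. The Dyson expansion therefore gives nonnegative correlations, and a partition function with nonnegative Taylor coefficients in $b$. ∎

The next lemma turns free-energy bounds into probabilities. It is a thermal form of exponential localization [12]; see also Ref. [7].

**Lemma 2.** *Let $\phi$ be Hermitian, let $0<\delta\le1/(2T)$, and let $H_u$ be the Hermitian part of $e^{u\phi}He^{-u\phi}$. Then*
$$\ln\langle e^{2\phi}\rangle\le2\delta\max_{0\le u\le1}\big[F(H)-F(H_u-\phi/\delta)\big].$$

*Proof.* The operator $X(\tau)=e^{\tau\phi/\delta}e^{-\tau H}$ solves $\dot X=-(e^{u\phi}He^{-u\phi}-\phi/\delta)X$ with $u=\tau/\delta$. By Trotter's formula, $X(\delta)$ is a limit of products of unitaries and $n$ factors $e^{-(\delta/n)(H_u-\phi/\delta)}$. Hölder's inequality for Schatten norms gives
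$$\|X(\delta)\|_{1/(T\delta)}\le e^{-\delta\min_uF(H_u-\phi/\delta)}.$$
Now apply Hölder's inequality to $\operatorname{Tr}e^{2\phi}e^{-H/T}=\operatorname{Tr}X(\delta)e^{-(1/T-2\delta)H}X(\delta)^\dagger$. ∎

The $s_x$ commute, so they have a joint probability distribution. Let $\eta_x=1$ if $s_x\ge0$ and $\eta_x=-1$ otherwise. Call a bond *broken* if its two labels differ.

If $\eta_x\ne\eta_y$, some simple dual circuit crosses only broken bonds and either surrounds $x$, surrounds $y$, or winds around the torus. There are at most $4n^23^n$ such circuits of length $n\ge4$. We identify a circuit with the set $\Gamma$ of bonds it crosses.

## II. THE LINEARIZED MODEL

In Secs. II and III we fix $\bar g\ge1$ and assume $g\le\bar g$ and $T\le\bar g/4$. Constants $C,c>0$ depend only on $\bar g$.

Let $I_L$ be the function $I$ with a lattice momentum sum in place of the integral. In these two sections $\Delta=gs_*$ solves $gI_L=1$, and $\Delta=0$ if there is no positive solution. Note that $s_*\le\frac12$.

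For a region $R$ and $r\in[-1,1]^R$, define
$$H_R(r)=H+\frac{Ng}2\sum_{x\in R}(s_x-r_x)^2,\qquad G(r)=\frac{F(H_R(r))-F(H)}N.$$
Inside $R$ the interaction becomes $Ng(\frac18+\frac12r_x^2-r_xs_x)$. The fermions there are free, with one-body matrix $h(r)=J-g\epsilon r$, where $J$ is the hopping matrix. By Lemma 1 and $H_R\ge H$,
$$G(r)\ge G(|r|)\ge0.$$

We will bound $G$ below in terms of
$$B_\Gamma(r)=\sum_{\{x,y\}\in\Gamma}\big[(r_x^2-s_*^2)^2+(r_y^2-s_*^2)^2+(r_x-r_y)^2\big].$$
We write $B_b$ for a single bond and $B$ for the sum over all bonds. If $r_xr_y\le0$, then $B_b\ge s_*^4/2$, as one sees by separating the cases $|r_x|\le s_*/2$ and $|r_x|>s_*/2$.

### A. Free fermions

The Hamiltonian $\hat h=\sum_\sigma c_\sigma^\dagger hc_\sigma-\frac N2\operatorname{Tr}h$ has free energy $N\Psi(h)$, where
$$\Psi(h)=\operatorname{Tr}f(h),\qquad f(z)=-T\ln\big(2\cosh\tfrac z{2T}\big)=\psi(z^2).$$
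Put $\Phi(r)=\Psi(h(r))+\frac g2\sum_xr_x^2$, $h_*=h(s_*)$ and $E^2=h_*^2=J^2+\Delta^2$. We claim that
$$cg^4B(r)\le\Phi(r)-\Phi(s_*)\le\frac g2\sum_x(r_x-s_*)^2.\tag{S3}$$

The lower bound uses the convexity idea of Kennedy and Lieb [9]. With $\omega$ running over the odd multiples of $\pi T$,
$$\psi'(y)=-\frac T2\sum_\omega\frac1{\omega^2+y},$$
so $\psi''\ge c$ on $[0,(4+\bar g)^2]$. Klein's trace inequality gives
$$\Psi(h)-\Psi(h_*)\ge\operatorname{Tr}\psi'(E^2)(h^2-E^2)+c\|h^2-E^2\|_2^2 .$$

The matrix $h^2-E^2$ has diagonal entries $g^2(r_x^2-s_*^2)$, bond entries $g\epsilon_x(r_x-r_y)$, and no others. Functions of $E^2$ do not connect the two sublattices, and the gap equation says $\psi'(E^2)_{xx}=-1/(2g)$. The linear term therefore cancels $\frac g2\sum_x(r_x^2-s_*^2)$. If $\Delta=0$, then $\psi'(E^2)_{xx}\ge-1/(2g)$, which also suffices.

The upper bound follows from concavity of $\Psi$ and $f'(h_*)_{xx}=\epsilon_xs_*$.

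### B. Removing the interacting exterior

The following comparison uses Fock-space localization [14]. Let $A^\ell$ denote the set of sites within graph distance $\ell$ of a set $A$.

**Lemma 3.** *Let $h$ and $\tilde h$ each equal $J$ plus a real diagonal matrix, with the same diagonal on $A^\ell$. Let $v$ be a Hermitian matrix supported on $A\times A$, and let $Y$ be a sum of terms $V_x$ with $x\notin A^\ell$. Then*
$$\big|F(\hat h+\hat v+Y)-F(\hat h+Y)-N[\Psi(\tilde h+v)-\Psi(\tilde h)]\big|\le CN|A^\ell|/\ell^2 .$$

*Proof.* Add a second, free set of fermions $c'$ with one-body matrix $\tilde h$. Let $X_1$ be the total Hamiltonian with $v$ acting on $c$, and $X_2$ the one with $v$ acting on $c'$. We must bound $|F(X_1)-F(X_2)|$.

Rotate each pair $(c_{x\sigma},c'_{x\sigma})$ by the angle
$$\theta_x=\frac\pi2\max\{0,\,1-\operatorname{dist}(x,A)/\ell\}.$$
This leaves $Y$ and the diagonal terms of $h$ and $\tilde h$ unchanged, and it moves $v$ from one copy to the other. Hopping within each copy is multiplied by $\cos(\theta_x-\theta_y)=1-O(\ell^{-2})$.

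The rotation also creates hopping between the copies. This has zero expectation in the Gibbs state of $X_1$, which conserves both particle numbers. The variational principle gives $F(X_2)\le F(X_1)+CN|A^\ell|/\ell^2$. Exchanging $X_1$ and $X_2$ completes the proof. ∎

### C. Cost of a wrong amplitude

Let $M\ge M_0(\bar g)$ be a large integer with $\Delta\ge1/M$. Then $g\ge2/M$ and $s_*\ge c/M$. Let $\Gamma$ be a circuit of length $n\ge M^{40}$, and let $d(x)$ be the distance from $x$ to the endpoints of its bonds. Cutting $\Gamma$ into arcs of length $a$ shows that $|\{d\le a\}|\le Cna$ for $1\le a\le n$.

Set
$$\ell=M^{36},\quad k=M^4,\quad A_j=\{d\le j\ell\},\quad R=A_k,\quad D_j=\sum_{x\in A_j}(r_x^2-s_*^2)^2 .$$
Then $|R|\le CM^{40}n$ and $|R|/\ell^2\le CM^{-32}n$.

For $1\le j<k$, let $r'$ equal $s_*$ on $A_j$ and $|r|$ elsewhere. Then $G(r)\ge G(|r|)-G(r')$. By Lemma 3, we may evaluate this difference in the free system whose field is $s_*$ outside $A_{j+1}$. Using both halves of (S3) and $(|r_x|-s_*)^2\le(r_x^2-s_*^2)^2/s_*^2$, we find
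$$G(r)\ge cg^4D_j-\frac{g^3}{2\Delta^2}(D_{j+1}-D_j)-CM^{-32}n .$$

If $D_{j+1}\le(1+cg\Delta^2)D_j$ for some $j$, with the same $c$, the first two terms total at least $\frac c2g^4D_1$. Otherwise $D_j$ grows geometrically, and
$$D_1\le(1+cM^{-3})^{1-k}|R|\le M^{-32}n.$$
In both cases,
$$g^4D_1\le C\big(G(r)+M^{-32}n\big).\tag{S4}$$

### D. Cost of a sign change

Let $\ell_0=M^{10}$ and $A'=\{d\le\ell_0+1\}\subset A_1$. Define $\bar r=s_*\operatorname{sgn}r$ on $A'$ and $\bar r=r$ elsewhere, with $\operatorname{sgn}0=1$. We have $|\partial G/\partial r_x|\le2g$ and
$$g\big||r_x|-s_*\big|\le Mg^2|r_x^2-s_*^2|\le\ell_0^{-2}+\ell_0^2M^2g^4(r_x^2-s_*^2)^2 .$$
Summing over $A'$ and using (S4) gives
$$G(\bar r)\le CM^{22}G(r)+CM^{-10}n.\tag{S5}$$

Let $W$ be the set of endpoints of those bonds of $\Gamma$ on which $\bar r$ changes sign, and let $w$ be its indicator function. For $0<\nu<1$, consider the modification
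$$h\mapsto h^\nu=h-\tfrac\nu2(wh+hw),$$
which is supported in $\{d\le1\}$. It keeps the hopping real and nearest-neighbor. By Lemma 1, the modified $H_R(\bar r)$ has free energy at least that of the modified $H_R(|\bar r|)$.

Apply Lemma 3 to both modifications, with length $\ell_0$. Since $G(|\bar r|)\ge0$, we obtain
$$G(\bar r)\ge[\Psi(h_1)-\Psi(h_1^\nu)]-[\Psi(h_*)-\Psi(h_*^\nu)]-CM^{-10}n.\tag{S6}$$
Here $h_1$ has field $\bar r$ on $A'$ and $s_*$ elsewhere.

By concavity, the first bracket is at least $\nu\sum_{x\in W}[h_1f'(h_1)]_{xx}$. For $|y|\ge\Delta$, convexity of $\psi$ and $\psi'(y^2)\ge-1/(4\Delta)$ give
$$f(z)\ge f(y)+f'(y)(z-y)-\frac{(z-y)^2}{4\Delta}.$$
By Klein's inequality, the second bracket is thus at most $\nu\sum_{x\in W}[h_*f'(h_*)]_{xx}+C\nu^2|W|/\Delta$.

To compare the two sums, put $Y=h_1^2-E^2$ and $P=(\omega^2+E^2)^{-1}$. The only nonzero entries of $Y$ are $\pm2\Delta$, on the bonds where the field changes sign. Hence $(PYP)_{xx}=0$. The second-order resolvent identity then gives
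$$[h_1f'(h_1)-h_*f'(h_*)]_{xx}=T\sum_\omega\omega^2\,\big[PY(\omega^2+h_1^2)^{-1}YP\big]_{xx},$$
and every term is nonnegative.

For $|\omega|\ge3(4+\bar g)$ we have $\|\omega^2P-1\|\le\frac18$. For $x\in W$, column $x$ of $Y$ has norm at least $2\Delta$, while $\|Y\|\le8\Delta$. Column $x$ of $YP$ therefore has norm at least $\Delta/\omega^2$, and these frequencies contribute at least $c\Delta^2$.

Taking $\nu$ to be a small multiple of $\Delta^3$ in (S6) gives $G(\bar r)\ge c\Delta^5|W|-CM^{-10}n$. With (S5),
$$|W|\le CM^{27}G(r)+CM^{-5}n.$$
Finally, $B_\Gamma(r)\le16|W|+CM^2D_1$. Using (S4) again, we conclude that for every $r$,
$$G(r)\ge\lambda\big[B_\Gamma(r)-CM^{-5}n\big],\qquad\lambda=M^{-28}.\tag{S7}$$

## III. ORDER BELOW THE HARTREE TEMPERATURE

We now return from the numbers $r_x$ to the operators $s_x$.

**Lemma 4.** *Let $N\ge4$ and $0<\lambda\le1$, and let $R$ contain the endpoints of a set of bonds $\Gamma$. If $G(r)\ge\lambda B_\Gamma(r)-\mathcal E$ for all $r$, then*
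$$F\big(H-N\lambda B_\Gamma(s)\big)\ge F(H)-N\mathcal E-C\sqrt N|R| .$$

*Proof.* Let $\chi(u)=\cos(\pi u/2)$ for $|u|\le1$, and zero otherwise. For $r$ with components in $N^{-1/2}\mathbb Z\cap[-1,1]$, set
$$\chi_r=\prod_{x\in R}\chi\big(\sqrt N(s_x-r_x)\big).$$
Then $\sum_r\chi_r^2=1$, and there are at most $(3\sqrt N)^{|R|}$ terms.

The map $X\mapsto\sum_r\chi_rX\chi_r$ fixes functions of the densities. It multiplies a hop $s\to s'$ that touches $R$ by
$$1-\tfrac12\sum_r[\chi_r(s)-\chi_r(s')]^2=1-O(1/N),$$
so it changes $H$ by at most $C|R|$ in norm.

On the range of $\chi_r$ we have $|s_x-r_x|\le N^{-1/2}$. There, $H-N\lambda B_\Gamma(s)$ differs from $H_R(r)-N\lambda B_\Gamma(r)$ by at most $C\sqrt N|R|$. Now use (S1). ∎

First take $R$ to be the whole lattice. Since $H\le H_R(s_*)$, (S3) gives $G\ge cg^4B$. Lemma 4, the variational principle and lattice symmetry then give
$$\langle B_b(s)\rangle\le Cg^{-4}N^{-1/2}\tag{S8}$$
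for every bond. This also holds when $\Delta=0$.

**Proposition.** *If $M\ge M_0(\bar g)$, $\Delta\ge1/M$, $N\ge M^{200}$ and $L>M^{40}$, then $|\langle s_xs_y\rangle-s_*^2|\le s_*^2/M$ for all $x,y$.*

*Proof.* By (S8),
$$\Pr(b\text{ broken})\le CM^{-96},\qquad\langle(|s_x|-s_*)^2\rangle\le CM^{-96}s_*^2 .$$
A circuit shorter than $M^{40}$ cannot wind around the torus. If it surrounds $x$ or $y$, it lies within a fixed set of $CM^{80}$ bonds. The probability that any such circuit is broken is at most $CM^{-16}$.

For a circuit $\Gamma$ of length $n\ge M^{40}$, use Lemma 2 with $\delta=1/\bar g$, $\lambda=M^{-28}$ and $\phi=\delta N\lambda B_\Gamma(s)$. A hop changes $\phi$ by at most $C\lambda$, and only hops on $8n$ or fewer bonds change it at all. In $H_u$ each hop is multiplied by the hyperbolic cosine of $u$ times this change. Hence $\|H_u-H\|\le CN\lambda^2n$.

Together with (S7) and Lemma 4, this gives $\ln\langle e^{2\phi}\rangle\le C\delta N\lambda M^{-5}n$. If all bonds of $\Gamma$ are broken, then $2\phi\ge\delta N\lambda s_*^4n$. Since $s_*^4\ge cM^{-4}$,
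$$\Pr(\Gamma\text{ broken})\le\exp\big[-\delta N\lambda n(s_*^4-CM^{-5})\big]\le e^{-Mn}.$$

Summing over circuits, $\Pr(\eta_x\ne\eta_y)\le CM^{-16}$. Therefore
$$|\langle s_xs_y\rangle-s_*^2|\le CM^{-48}s_*^2+CM^{-16}\le s_*^2/M.\qquad∎$$

The finite-volume gap decreases with $T$ and converges to the solution of Eq. (2) as $L\to\infty$. It is thus bounded below on $[0,T_-]$ for large $L$. Since $M$ can be taken arbitrarily large, Theorem 1(a) follows.

## IV. DISORDER ABOVE THE HARTREE TEMPERATURE

All correlations in this section are time ordered. We need one consequence of the Lee-Yang property. For related fermionic results see Refs. [7,15]; the contraction step follows Lieb and Sokal [16].

**Lemma 5.** *Let $1,\dots,4$ denote any four operators $s_{x\sigma}(\tau)$. Then*
$$\langle1234\rangle\le\big(\langle14\rangle+\langle24\rangle+\langle34\rangle\big)\big(\langle12\rangle+\langle13\rangle+\langle23\rangle\big).$$

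*Proof.* Call a polynomial *stable* if it is nonzero whenever all its variables have positive real part. For free fermions and any number of insertions $s_i$, (S2) gives $\langle\prod_i(1+z_is_i)\rangle=\det(1+z\mathsf A)$, with $\mathsf A$ block diagonal in flavor. This is stable because $z^{-1}+\mathsf A$ has positive definite Hermitian part.

In a Trotter approximation, the interaction inserts factors $1+a\,s_{x\sigma}s_{x\sigma'}$ with $a>0$. Each is obtained from two source variables $z,z'$ by the map
$$p=p_0+p_1z+p_2z'+p_3zz'\ \longmapsto\ p_0+ap_3.$$

This map preserves stability. Fix the other variables in the right half-plane, and first shift $z$ and $z'$ by a small positive amount. Then $p_0\neq0$, and the roots of $p(z,z)$ lie in the open left half-plane. If $p_3\ne0$, their product $p_0/p_3$ cannot equal $-a$. Hurwitz's theorem removes the shift and passes to the Trotter limit, because the constant term stays positive.

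Thus $\langle\prod_{i=1}^4(1+z_is_i)\rangle$ is stable in the interacting model. Odd correlations vanish by particle-hole symmetry. Setting $z_1=z_2=z_3=z$ and $z_4=1$ gives $1+a_1z+a_2z^2+a_3z^3$, and the claim is $a_3\le a_1a_2$. If $a_3>0$, this cubic factors as $(1+uz)(1+vz+wz^2)$ with $u,v,w\ge0$. Then $a_1a_2=(u+v)(w+uv)\ge uw=a_3$. ∎

Write $\zeta=(y,\tau)$ and $\int d\zeta=\sum_y\int_0^{1/T}d\tau$. Define the susceptibility
$$\chi=\langle s_{0\sigma}(0)\,O\rangle,\qquad O=N\int d\zeta\,s(\zeta).$$
Let $a(\zeta)=|\mathsf A_{0\zeta}|$ be the modulus of the free propagator. By Parseval's identity, $\int a^2=I_L(0,T)$. For $T\ge T_+$, the Fourier kernel $e^{\tau e_k}/(1+e^{e_k/T})$ has uniformly bounded $k$-derivatives of each order. Hence $\alpha:=\int a\le C/T$, with $C$ depending only on $T_+$.

Expand $\chi$ in the vertices $Us_{x\sigma'}s_{x\sigma''}$ with $\sigma'<\sigma''$. In a given term, let $X$ be the set of points of flavor $\sigma$ other than the insertion at $0$. Expanding the Pfaffian along that insertion and applying Cauchy-Schwarz gives
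$$\operatorname{Pf}(X\cup0)^2\le\sum_{\zeta\in X}a(\zeta)\Big[a(\zeta)+\sum_{\zeta'\in X\setminus\zeta}a(\zeta')\Big]\operatorname{Pf}(X\setminus\zeta)^2 .$$

Now resum the series. The deleted point $\zeta$ belongs either to $O$ or to a vertex. A vertex leaves behind $U\sum_{\sigma'\ne\sigma}s_{\sigma'}(\zeta)$, which Lemma 1 lets us enlarge to $gs(\zeta)$. The marked point $\zeta'$ belongs to $O$ or to another vertex. Using flavor symmetry,
$$\chi\le I_L(0,T)(1+g\chi)+\iint a(\zeta)a(\zeta')\Big[g^2\langle s(\zeta)s(\zeta')^2O\rangle+g\langle s(\zeta')^2\rangle+g\langle s(\zeta)s(\zeta')\rangle\Big].$$

Every two-point function of $s$ is at most $\langle s_0^2\rangle$. Lemma 5, summed over the fourth insertion and averaged over the other three flavors, gives $\langle s(\zeta)s(\zeta')^2O\rangle\le9\chi\langle s_0^2\rangle$. Thus
$$\big[1-gI_L(0,T)-9g^2\alpha^2\langle s_0^2\rangle\big]\chi\le I_L(0,T)+2g\alpha^2\langle s_0^2\rangle .$$

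For $T\ge T_+$ and large $L$, $1-gI_L(0,T)$ is bounded below by a positive constant. Above some temperature $T_1$, the last term in the bracket is small for all $N$, because $\alpha\le C/T$. On $[T_+,T_1]$ it is small for large $N$, by (S8) with $s_*=0$ and $\bar g=\max\{1,g,4T_1\}$. So $\chi$ is bounded uniformly in $L$.

Finally, let $\Sigma=\sum_xs_x$. The spectral representation and $z\coth z\le1+z^2/3$ give the standard bound
$$\langle\Sigma^2\rangle\le\frac{TL^2\chi}N+\frac{\langle[\Sigma,[H,\Sigma]]\rangle}{12T}=O(L^2).$$
This proves Theorem 1(b).

## V. STRONG COUPLING

Now let $N\ge3$, $g>g_1$ and $T\le c_0\min\{N/g,\ g/\ln g\}$, with $g_1$ large and $c_0$ small. All constants in this section are absolute. Define
$$q_x=\min(n_x,N-n_x),\qquad p_{x\sigma}=\tfrac12-s_{x\sigma},\qquad p_x=\sum_\sigma p_{x\sigma}.$$
Then $V_x\ge gq_x/4$, and $p_x$ counts deviations from one of the two checkerboards. A subscript $A$ denotes a sum over $A$, and $K_b$ is the hopping term on the bond $b$.

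By Cauchy-Schwarz over flavors, the block of $K_b$ that takes $n_x=n$ to $n+1$ has norm at most $\sqrt{N\min(n+1,N-n)}\le\sqrt{2Nq}$. Here $q$ is the larger of the two values of $q_x$. Summing the blocks gives, for $x\in b$ and any $\alpha>0$,
$$\pm K_b\le\alpha q_x+8N/\alpha.\tag{S9}$$

From a circuit $\Gamma$ of length $n$, choose a set $\Gamma'$ of at least $n/7$ disjoint bonds, and let $A$ be the set of their endpoints. For $\Gamma''\subset\Gamma'$, define
$$H'=H-\sum_{b\in\Gamma''}K_b-8g^{-1/2}V_A+\sqrt g\,p_A .$$

### A. Few local excitations

Let $H_0$ be the part of $H$ that involves only sites outside $A$, acting on their Fock space. A trial state with $p_A=0$ shows that $F(H')\le F(H_0)$. By (S9) with $\alpha=g/64$,
$$H'-\tfrac14V_A-\sqrt g\,p_A\ge H_0+\tfrac14V_A-CN|A|/g .$$
On one site, our temperature bound gives
$$T\ln\operatorname{Tr}e^{-V_x/4T}\le T\ln2+NTe^{-g/16T}\le CN/g.$$
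So every state $\rho$ satisfies
$$\rho\big(\tfrac14V_A+\sqrt g\,p_A\big)\le\rho(H')-TS(\rho)-F(H')+CN|A|/g.\tag{S10}$$

The same argument for $H$, with $A$ the whole lattice, gives $\langle V_x\rangle\le CN/g$. Hence $\langle\frac12-|s_x|\rangle\le C/g^2$.

### B. Restoring the bonds

Let $\rho$ be the Gibbs state of $H'$. On each bond $\{x,y\}\in\Gamma''$, rotate all pairs $(c_{x\sigma},c_{y\sigma})$ by $\theta_b=\pm\theta$, where $\theta=\kappa/g$ and $\kappa\le1$ is fixed below. Call the result $\rho_1$.

The first-order change of $\rho(H')$ vanishes because $[\rho,H']=0$. The double commutator of $H'$ with the generator has norm at most $CNg\theta^2|\Gamma''|$, so
$$\rho_1(H')\le\rho(H')+CNg\theta^2|\Gamma''|.$$
By (S10), in both $\rho$ and $\rho_1$ the expectation of $V_A$ is at most $CN|A|/g$, and that of $p_A$ is at most $CNg^{-3/2}|A|$.

The rotation turns $K_b$ into $\cos(2\theta)K_b\pm\sin(2\theta)(N-p_x-p_y)$. We choose the sign of $\theta_b$ so that the two expectations do not cancel. Then
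$$|\rho_1(K_b)|\ge\theta\,[N-\rho(p_x+p_y)].$$

On each of these bonds with $\rho_1(K_b)>0$, we also apply the unitary $(-1)^{\sum_\sigma p_{x\sigma}p_{y\sigma}}$. It reverses the sign of $K_b$ and commutes with all densities. It changes another hop of flavor $\sigma$ at $x$ only if $p_{y\sigma}=1$, and likewise with $x$ and $y$ exchanged. Together these unitaries raise the expectation of $H'$ by at most $C\rho_1(p_A)$.

The final state has the same entropy as $\rho$, and we use it as a trial state for $H$. Each bond of $\Gamma''$ gains $\kappa N/g$ and costs $C\kappa^2N/g$. Fixing $\kappa$ small, we obtain
$$F(H)\le F(H')-\lambda|\Gamma''|+CNg^{-3/2}|A|,\qquad\lambda=\frac{\kappa N}{2g}.\tag{S11}$$

### C. The contour estimate

Let $\phi$ be $36$ times the number of broken bonds in $\Gamma'$, and let $\delta=36/\lambda$. For small $c_0$ we have $2\delta T\le1$, so Lemma 2 applies.

A hop that changes the label $\eta_x$ joins two levels that both have $q_x\ge N/4$. This is where $N\ge3$ enters. Such hops have total norm at most $CN$ in $H_u$, so they are bounded below by $-Cq_x$. Hops that change no label in $A$ are the same in $H_u$ and $H$.

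Let $\Pi_\eta$ project onto given labels on $A$, and let $\Gamma''$ be the corresponding set of broken bonds in $\Gamma'$. The ends of a broken bond are either both at most half full or both at least half full. Since $\pm K_b\le n_x+n_y$ and $\pm K_b\le2N-n_x-n_y$, we have $\Pi_\eta K_b\Pi_\eta\ge-(q_x+q_y)\Pi_\eta$.

Also, $q_x=N(\frac12-\eta_xs_x)$ in this sector. Adding and subtracting $\sqrt g\,q_A$, and using $(C+\sqrt g)q_A\le8g^{-1/2}V_A$, we find
$$H_u\ge\sum_\eta\Pi_\eta\Big[H-\sum_{b\in\Gamma''}K_b-8g^{-1/2}V_A+\sqrt g\,N\sum_{x\in A}\big(\tfrac12-\eta_xs_x\big)\Big]\Pi_\eta .$$

By Lemma 1, the operator in brackets has free energy at least $F(H')$. In this sector $\phi/\delta=\lambda|\Gamma''|$. Equations (S1) and (S11) therefore give
$$F(H_u-\phi/\delta)\ge F(H)-\big(CNg^{-3/2}+T\ln2\big)|A| .$$

Lemma 2 yields $\ln\langle e^{2\phi}\rangle\le(Cg^{-1/2}+\ln2)|A|\le2|\Gamma'|$. Hence
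$$\Pr(\Gamma\text{ broken})\le e^{-70|\Gamma'|}\le e^{-10n}.$$
Summing over circuits gives $\Pr(\eta_x\ne\eta_y)<10^{-3}$, and so
$$\langle s_xs_y\rangle\ge\tfrac14-C/g^2-10^{-3}\ge\tfrac15 .$$
This proves Theorem 2 for $g>g_1$.

## VI. THE COUPLING THRESHOLD

It remains to treat $g\le g_1$, using the Proposition with $\bar g=g_1$.

For $k=(\pi+u+v,\ u-v)$ we have $|e_k|=4|\sin u\sin v|\le4|uv|$. Restricting Eq. (2) to $\sqrt T\le u,v\le1$ gives $I(0,T)\ge c\ln^2T$ for $T<1$. Hence
$$T_H\ge e^{-C/\sqrt g}.$$

Next, lowering $T$ from $T_H$ to $T_H/2$ increases the integrand of $I(0,T)$ everywhere. On the set $|e_k|\le T_H$, whose area is at least $cT_H$, the increase is at least $c/T_H$. Therefore $I(0,T_H/2)\ge1/g+c$.

The frequency sum $\tanh(E/2T)/(2E)=T\sum_\omega(\omega^2+E^2)^{-1}$ gives $I(\Delta,T)\ge I(0,T)-C\Delta^2/T^3$. Consequently, for all $T\le T_H/2$,
$$\Delta(T)\ge\Delta(T_H/2)\ge cT_H^{3/2}.$$

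We can thus choose an integer $M\ge M_0$, with $\ln M\le C/\sqrt g$, such that the finite-volume gap exceeds $1/M$ for all large $L$. The hypothesis of Theorem 2 says $\ln N\ge\sqrt{C_0/g}$. For large enough $C_0$ this implies $N\ge M^{200}$, and the Proposition gives $m^2\ge\frac12(\Delta/g)^2>0$. ∎
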